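\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title[Non-elliptic Bellman and Isaacs equations]{Homogenization of non-elliptic Bellman and Isaacs equations in i.i.d.\ balanced random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fully nonlinear difference equations on $\Z^d$ with i.i.d.\ coefficients. They describe a balanced random walk steered by one controller (Bellman equations) or by two opposing players (Isaacs equations). Without assuming ellipticity at any site, we show that the Dirichlet problem homogenizes, almost surely and uniformly, to a deterministic and possibly degenerate equation. This holds for all Bellman equations in every dimension and for all Isaacs equations in dimension two. In higher dimensions it holds for Isaacs equations in which at least one player cannot keep the walk in a coordinate hyperplane. The proof combines a nonlinear form of the maximum principle of Berger and Deuschel with bootstrap percolation.
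\end{abstract}

\maketitle

\section{Introduction}

We study the difference equations satisfied by the value of a controlled balanced random walk in random environment. Write $\one=(1,\dots,1)$, and let $\MM^d$ be the set of functions $F:\R^d\to\R$ such that
\begin{equation}\label{eq:class}
F(p)\le F(q)\ \text{ if } p\le q,\qquad F(p+t\one)=F(p)+t\ \text{ for } t\in\R,
\end{equation}
where vectors are compared coordinatewise. Such functions are $1$-Lipschitz for $|\cdot|_\infty$, and we give $\MM^d$ the topology of locally uniform convergence. An \emph{environment} is a family $(F_x)_{x\in\Z^d}$ in $\MM^d$. Throughout, the $F_x$ are i.i.d.\ under $P$, and $|F_x(0)|\le M$ for a constant $M$.

For $u:\Z^d\to\R$ let $\nabla^2u(x)\in\R^d$ be the vector with entries
\[
\nabla_i^2u(x)=u(x+e_i)+u(x-e_i)-2u(x).
\]
Let $B$ be the open unit ball and $B_N=\{x\in\Z^d:|x|<N\}$. Given $f,g\in C(\R^d)$, let $u_N$ be the solution of
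\begin{equation}\label{eq:dir}
F_x\big(\nabla^2u_N(x)\big)=f(x/N)\ \text{ in } B_N,\qquad u_N(x)=N^2g(x/N)\ \text{ outside } B_N.
\end{equation}
The question is whether \textbf{homogenization holds}, that is, whether $N^{-2}u_N(N\,\cdot)$ converges to the solution of a deterministic equation
\begin{equation}\label{eq:eff}
\bar F(\partial_{11}\bar u,\dots,\partial_{dd}\bar u)=f\ \text{ in } B,\qquad \bar u=g\ \text{ on }\partial B .
\end{equation}

If $F_x(p)=\sum_i\omega_x(i)p_i$ for a probability vector $\omega_x$, then \eqref{eq:dir} is the Dirichlet problem for the balanced walk that jumps to each of $x\pm e_i$ with probability $\omega_x(i)/2$. More generally, consider
\begin{equation}\label{eq:game}
F_x(p)=\inf_{\alpha}\sup_{\alpha'}\Big(\sum_i\omega_x^{\alpha,\alpha'}(i)\,p_i+b_x^{\alpha,\alpha'}\Big).
\end{equation}
Now $u_N$ is the value of a game. A minimizer and a maximizer, who know the environment, choose actions that determine a balanced step and a payment. Every $F\in\MM^d$ has this form, because $F(p)=\min_q\max_i(F(q)+p_i-q_i)$. Convex and concave $F$ correspond to a single controller.

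The linear case is well understood. The invariance principle was proved under uniform ellipticity by Lawler \cite{L} and, for diffusions, by Papanicolaou and Varadhan \cite{PV}. Guo and Zeitouni \cite{GZ} weakened the ellipticity assumption, and Berger and Deuschel \cite{BD} removed it for i.i.d.\ environments. Their model has since been shown to satisfy Harnack inequalities and a homogenization estimate with stretched exponential error probability \cite{BCDG,BC}. For rates under uniform ellipticity see \cite{GPT,GT}.

The nonlinear theory has been developed in $\R^d$. Caffarelli, Souganidis and Wang \cite{CSW} proved homogenization of uniformly elliptic equations, and rates were obtained in \cite{CS,AS2}. Armstrong and Smart \cite{AS1} allowed the ellipticity constant to be random, provided that it is positive and its inverse has a finite $d$-th moment. They showed that this moment condition is sharp in their setting. In all these works the effective operator is uniformly elliptic. Some degenerate equations are treated in \cite{LS}, for periodic and almost periodic media. To our knowledge it has remained open whether nonlinear equations homogenize in the non-elliptic setting of \cite{BD}, even with a single controller. We answer this question.

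\begin{definition}\label{def:forced}
The axis $i$ is \emph{forced} at $x$ if $F_x(te_i)\to\infty$ as $t\to\infty$.
\end{definition}

In the game, this says that the minimizer cannot exclude a step along that axis at a bounded price. In the linear case it says that $\omega_x(i)>0$. Exchanging the players replaces $F_x$ by $F_x^*(p)=-F_x(-p)$.

\begin{assumption}\label{ass:main}
At least one of the following holds, either for $(F_x)$ or for $(F_x^*)$.
\begin{enumerate}
\item[(a)] Each axis is forced at the origin with positive probability.
\item[(b)] $F_0$ is almost surely convex.
\item[(c)] $d=2$.
\item[(d)] There is a deterministic $G\in\MM^d$ with $\sup_p|F_0(p)-G(p)|\le M$ almost surely.
\end{enumerate}
\end{assumption}

For linear equations, (a) is the assumption of \cite{BD} that the environment is genuinely $d$-dimensional. Cases (b) and (c) contain no non-degeneracy condition of any kind. Our main result is the following.

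\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main} there is a deterministic $\bar F\in\MM^d$ with the following property. For all $f,g\in C(\R^d)$, problem \eqref{eq:eff} has a unique viscosity solution $\bar u\in C(\bar B)$, and for every $\epsilon>0$ and all large $N$,
\[
P\Big(\max_{x\in B_N}\big|N^{-2}u_N(x)-\bar u(x/N)\big|>\epsilon\Big)\le e^{-N^\theta},
\]
where $\theta>0$ depends only on $d$. In particular, the convergence is uniform almost surely.
\end{theorem}

The theorem leaves out some Isaacs equations in $d\ge3$, in which each of the two players can confine the walk to a coordinate hyperplane. See Remark \ref{rem:open}. We give three examples, all with $d\ge2$.

\begin{example}
Give each site a random nonempty set $A_x$ of axes and a bounded payment $b_x$, and let $F_x(p)=\max_{i\in A_x}p_i+b_x$. This is case (b). If $|A_x|=1$ and $b_x=0$, it is the basic example of \cite{BD}. If $A_x$ contains every axis, then $\bar F(p)$ stays within $M$ of $\max_ip_i$ by Lemma \ref{lem:basic}, so the effective operator is not uniformly elliptic.
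\end{example}

\begin{example}
Toss a coin at each site to decide which player picks the axis there. Thus $F_x(p)$ is $\max_ip_i+b_x$ or $\min_ip_i+b_x$. No $F_x$ is strictly increasing in any variable, but (a) holds.
\end{example}

\begin{example}
Independence cannot be replaced by ergodicity. Let $d=2$ and $F_x(p)=p_1+\xi(x_2)$, where the $\xi(n)$ are independent signs. Each row then solves its own one-dimensional equation, and $N^{-2}u_N$ has no uniform limit.
\end{example}

The proof follows the two steps of \cite{BD}. The first is a maximum principle of Alexandrov--Bakelman--Pucci type, whose elliptic lattice version is in \cite{KT}. The key idea of \cite{BD} is that the set of supporting slopes at a point can be bounded without ellipticity. One pays with the time that the walk needs to use every axis, and this time has a stretched exponential tail. In our setting a player may avoid an axis forever. We therefore replace the time by the radius within which he can avoid an axis \emph{and keep his payments low}, and we bound this radius by induction on the dimension.

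The second step of \cite{BD} shows that the walk has only one sink. Here we must show that the two players cannot have disjoint winning regions. In place of the Burton--Keane argument used in \cite{BD}, we use droplet growth as in Schonmann's work on bootstrap percolation \cite{S}.

Three further ideas are borrowed. We define the effective operator through contact points, as in \cite{CSW}. We measure supersolutions by their sets of slopes, as in \cite{AS2}. We pass to the limit by the method of Barles and Souganidis \cite{BS}.

Section \ref{sec:low} defines the effective operator and states the two propositions on which the theorem rests. Section \ref{sec:max} contains the maximum principle, and Section \ref{sec:perc} the percolation argument. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Low points and high points}\label{sec:low}

In this section we define two candidates for the effective operator. We first check that \eqref{eq:dir} is well posed.

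\begin{lemma}\label{lem:comp}
Let $\Lambda\subset\Z^d$ be finite. If $F_x(\nabla^2u(x))\ge F_x(\nabla^2v(x))$ for $x\in\Lambda$, and $u\le v$ at the neighbors of $\Lambda$ outside $\Lambda$, then $u\le v$ in $\Lambda$. Moreover, \eqref{eq:dir} has a unique solution.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Suppose that the maximum of $u+\epsilon|x|^2-v$ over $\Lambda$ and its neighbors is attained at $x\in\Lambda$. Then $\nabla^2u(x)+2\epsilon\one\le\nabla^2v(x)$, which contradicts the hypothesis by \eqref{eq:class}. Letting $\epsilon\to0$ proves the first claim, and hence uniqueness.

For existence, write the equation as
\[
u(x)=\tfrac12F_x\big((u(x+e_i)+u(x-e_i))_{i\le d}\big)-\tfrac12f(x/N).
\]
The right side is continuous and nondecreasing in $u$. For large $A$ and $A'$, the functions $\pm A(A'-|x|^2)$ are a supersolution and a subsolution, and the boundary values lie between them. Iteration from the subsolution converges to a solution.
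\end{proof}

Let $Q_r(x)=\{y\in\Z^d:|y-x|_\infty\le r\}$ and $Q_r=Q_r(0)$.

\begin{definition}\label{def:low}
Let $p\in\R^d$ and $c\in\R$, and let $r\ge1$ be an integer. The site $x$ is \emph{$(p,c,r)$-low} if there is a function $u:Q_r(x)\to[0,\infty)$, called a \emph{witness}, such that $u(x)=0$ and
\[
F_y\big(p+\nabla^2u(y)\big)\le c\qquad\text{for all }y\in Q_{r-1}(x).
\]
It is \emph{$(p,c,r)$-high} if there is $u:Q_r(x)\to(-\infty,0]$ with $u(x)=0$ that satisfies the reverse inequality.
\end{definition}

These events depend only on the environment in $Q_r(x)$, and they decrease as $r$ grows. They are measurable, since the existence of a witness bounded by a given constant is a closed condition. Define
\begin{align*}
F^-(p)&=\inf\big\{c:\ P(0\text{ is $(p,c,r)$-low for all }r)>0\big\},\\
F^+(p)&=\sup\big\{c:\ P(0\text{ is $(p,c,r)$-high for all }r)>0\big\}.
\end{align*}

\begin{lemma}\label{lem:basic}
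The functions $F^\pm$ belong to $\MM^d$, and $F^\pm(p)$ lies between the essential infimum and the essential supremum of $F_0(p)$.
\end{lemma}

\begin{proof}
If $c\ge\operatorname{ess\,sup}F_0(p)$, then $u=0$ shows that the origin is low for all $r$. If the origin is low, then $\nabla^2u(0)\ge0$, so $F_0(p)\le c$. This gives the bounds on $F^-$. A $(q,c,r)$-low site is $(p,c,r)$-low for $p\le q$, and it is $(q+t\one,c+t,r)$-low for every $t$. This gives \eqref{eq:class}. The case of $F^+$ is symmetric.
\end{proof}

Theorem \ref{thm:main} will follow from the next two propositions. The first does not use Assumption \ref{ass:main}.

\begin{proposition}\label{prop:decay}
There is $\theta=\theta(d)>0$ such that if $c<F^-(p)$, then for all large $r$,
\[
P\big(0\text{ is $(p,c,r)$-low}\big)\le e^{-r^\theta}.
\]
The same bound holds for high sites if $c>F^+(p)$.
\end{proposition}

\begin{proposition}\label{prop:order}
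Under Assumption \ref{ass:main}, $F^+\le F^-$.
\end{proposition}

Passing to $(F_x^*)$ exchanges low and high sites, and turns $F^\pm(p)$ into $-F^\mp(-p)$. Replacing $F_x$ by $F_x(p+\cdot)$ preserves Assumption \ref{ass:main}, with a larger $M$. So in proving both propositions we take $p=0$, drop it from the notation, and write $F^\pm$ for $F^\pm(0)$.

\section{A maximum principle}\label{sec:max}

In this section we prove Proposition \ref{prop:decay}. For $J\subseteq\{1,\dots,d\}$, let $\Z^J$ and $\R^J$ be the coordinate subspaces spanned by the axes in $J$. Let $y_J$ denote the projection of $y$ on $\R^J$, and $y_{J^c}=y-y_J$.

\begin{definition}\label{def:flat}
The site $x$ is \emph{$(c,r,J)$-flat} if it is $(c,r)$-low with a witness that satisfies
\[
u(y)\ge r^{|J|+2}\,\big|(y-x)_{J^c}\big|^2\qquad\text{for all }y\in Q_r(x).
\]
For $J\ne\emptyset$, let $\rho_{c,J}(x)\le\infty$ be the smallest $s\ge1$ such that there is no $i\in J$ for which $x$ is $(c,s,J\setminus\{i\})$-flat.
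\end{definition}

Informally, from a flat site the minimizer can keep his payments low while almost confining the walk to $x+\Z^J$. Beyond distance $\rho_{c,J}$ he cannot do so without using every axis in $J$. Thus $\rho_{c,J}$ plays the part of the duration of one rescaled step in \cite{BD}. When $J$ is the set of all axes, flat is the same as low.

The next statement is deterministic.

\begin{theorem}[Maximum principle]\label{thm:max}
Let $k=|J|\ge1$, $r\ge2$ and $0<\eta\le1$. Put $c'=c+2\eta$, $\rho=\rho_{c',J}$ and $Z=\{z\in\Z^J:|z|\le r/2\}$. Assume that the origin is $(c,r,J)$-flat and that $\rho(z)\le r/2$ for all $z\in Z$. Then
\begin{equation}\label{eq:max}
\sum_{z\in Z}\rho(z)^{k(k+2)}\,\one_{\{z\text{ is }(c',\lfloor r/2\rfloor)\text{-low}\}}\ \ge\ \Big(\frac{\eta r}{4d^2}\Big)^k .
\end{equation}
\end{theorem}

\begin{proof}
Let $u$ be a witness as in Definition \ref{def:flat}, let $K=r^{k+2}$, and set $U(y)=u(y)+\eta|y_J|^2$. By \eqref{eq:class}, $F_y(\nabla^2U(y))\le c'$ in $Q_{r-1}$. Let $\Gamma=\{\beta\in\R^J:|\beta|\le\eta r/2\}$. For $\beta\in\Gamma$ define
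\[
U_\beta(y)=U(y)-\beta\cdot y-\min_{y'\in Q_r}\big(U(y')-\beta\cdot y'\big)\ge0 .
\]
The set of supporting slopes at $z$ is the closed set $I(z)=\{\beta\in\Gamma:U_\beta(z)=0\}$. We use two lemmas, which are proved below.

\begin{lemma}\label{lem:cover}
We have $\Gamma=\bigcup_{z\in Z}I(z)$. Moreover, $U_\beta(y)\ge\frac K2|y_{J^c}|^2$ for all $\beta\in\Gamma$ and $y\in Q_r$.
\end{lemma}

\begin{lemma}\label{lem:angle}
If $z\in Z$ and $\beta,\beta'\in I(z)$, then $|\beta-\beta'|_\infty\le4d\,\rho(z)^{k+2}$.
\end{lemma}

If $z\in Z$ and $\beta\in I(z)$, then $U_\beta$ is a witness that $z$ is $(c',\lfloor r/2\rfloor)$-low. By Lemma \ref{lem:angle}, the $k$-dimensional volume of $I(z)$ is at most $(4d)^k\rho(z)^{k(k+2)}$. The volume of $\Gamma$ is at least $(\eta r/d)^k$, so Lemma \ref{lem:cover} gives \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
The minimum of $U(y)-\beta\cdot y$ is at most $U(0)=0$, while
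\[
U(y)-\beta\cdot y\ge K|y_{J^c}|^2+\eta|y_J|^2-|\beta||y_J|\ge K|y_{J^c}|^2-r^2/16 .
\]
If $y\notin\Z^J$, the last expression is at least $\frac K2|y_{J^c}|^2>0$. This proves the second claim, and shows that every minimum point $z$ lies in $\Z^J$. The first inequality then gives $|z|\le|\beta|/\eta\le r/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:angle}]
Let $s=\rho(z)$ and $\xi=(\beta-\beta')/2$. Choose $i\in J$ with $|\xi_i|=|\xi|_\infty$, and suppose that $|\xi_i|\ge2d\,s^{k+2}$. We will show that $z$ is $(c',s,J\setminus\{i\})$-flat, contrary to the definition of $\rho(z)$.

Let $V=(U_\beta+U_{\beta'})/2$. The two functions $V(y)\pm\xi\cdot(y-z)$ are $U_{\beta'}$ and $U_\beta$, so $V(y)\ge|\xi\cdot(y-z)|$. On $Q_s(z)\subseteq Q_r$ we have $|\xi\cdot(y-z)|\le ds|\xi_i|$. Put $\kappa=(2ds|\xi_i|)^{-1}$. Averaging with the bound in Lemma \ref{lem:cover}, we get
\[
V(y)\ge\kappa\big(\xi\cdot(y-z)\big)^2+\tfrac K4|y_{J^c}|^2\qquad\text{on }Q_s(z).
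\]
Mixed products of coordinates have vanishing $\nabla^2$. Hence
\[
W(y)=V(y)-\kappa\big(\xi\cdot(y-z)\big)^2+\kappa\sum_j\xi_j^2(y_j-z_j)^2
\]
satisfies $\nabla^2W=\nabla^2U$ and $W(z)=0$. On $Q_s(z)$,
\[
W(y)\ge\frac{|\xi_i|}{2ds}(y_i-z_i)^2+\frac K4|y_{J^c}|^2\ge s^{k+1}\big((y_i-z_i)^2+|y_{J^c}|^2\big),
\]
where we used $s\le r/2$. So $W$ is the required witness.
\end{proof}

The maximum principle converts decay in dimension $k-1$ into decay in dimension $k$.

\begin{proof}[Proof of Proposition \ref{prop:decay}]
By symmetry it is enough to treat low sites. We show by induction on $k$ that there is $\theta_k=\theta_k(d)>0$ such that, for every $J$ with $|J|=k$ and every $c<F^-$,
\begin{equation}\label{eq:ind}
P\big(0\text{ is $(c,r,J)$-flat}\big)\le e^{-r^{\theta_k}}\qquad\text{for all large }r.
\end{equation}
The case $k=d$ is the proposition.

If the origin is $(c,r,\emptyset)$-flat, then $\nabla^2u(0)\ge2r^2\one$, so $2r^2-M\le c$. This is false for large $r$, and the case $k=0$ follows.

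Let $k\ge1$. Choose $\eta\in(0,1]$ with $c'=c+2\eta<F^-$, and put $\rho=\rho_{c',J}$ and $m=k(k+2)$. By the induction hypothesis,
\begin{equation}\label{eq:tail}
P(\rho(0)>s)\le d\,e^{-s^{\theta_{k-1}}}\qquad\text{for all large }s,
\end{equation}
so $E[\rho(0)^m]<\infty$. Since $c'<F^-$, the probability that the origin is $(c',r_0)$-low tends to $0$ as $r_0\to\infty$. By dominated convergence we can fix $r_0$ such that
\[
E\big[\rho(0)^m\,\one_{\{0\text{ is }(c',r_0)\text{-low}\}}\big]\le\delta:=\frac12\Big(\frac{\eta}{8d^2}\Big)^k .
\]
Let $\gamma=1/(4m+2k)$ and $s=\lfloor r^\gamma\rfloor$, with $r$ so large that $r_0\le s\le r/2$. Define
\[
Y_z=\rho(z)^m\,\one_{\{\rho(z)\le s\}}\,\one_{\{z\text{ is }(c',r_0)\text{-low}\}} .
\]
Then $0\le Y_z\le s^m$, $EY_z\le\delta$, and $Y_z$ depends only on the environment in $Q_s(z)$.

Suppose that the origin is $(c,r,J)$-flat and that $\rho\le s$ on $Z$. Theorem \ref{thm:max} gives $\sum_{z\in Z}Y_z\ge2\delta(2r)^k$. As $|Z|\le(2r)^k$, the sum exceeds its mean by at least $\delta(2r)^k$. Split $Z$ into the $(2s+1)^k$ residue classes modulo $2s+1$. Within a class the $Y_z$ are independent, and there are $O((r/s)^k)$ of them. In one of the classes the sum must exceed its mean by $\delta(2r)^k/(2s+1)^k$. By Hoeffding's inequality, this has probability at most
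\[
(2s+1)^k\exp\big(-a\,r^ks^{-k-2m}\big)\le(2s+1)^k\exp\big(-a\,r^{1/2}\big),
\]
with $a>0$ independent of $r$. Finally, by \eqref{eq:tail}, the probability that $\rho>s$ somewhere on $Z$ is at most $(2r)^kd\,e^{-s^{\theta_{k-1}}}$. Thus \eqref{eq:ind} holds with any $\theta_k<\min(\frac12,\gamma\theta_{k-1})$.
\end{proof}

\section{Closed sets and balanced sets}\label{sec:perc}

In this section we assume that each axis is forced with positive probability. We use the environment only through the sets of forced axes, which are i.i.d.

\begin{definition}\label{def:closed}
A set $S\subseteq\Z^d$ is \emph{balanced} if for every $x\in S$ there is an axis $i$ with $x+e_i\in S$ and $x-e_i\in S$. It is \emph{closed} if, in addition, $x\pm e_i\in S$ whenever $x\in S$ and $i$ is forced at $x$.
\end{definition}

\begin{theorem}\label{thm:perc}
Almost surely, every nonempty closed set meets every nonempty balanced set.
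\end{theorem}

For $d=1$ the only nonempty balanced set is $\Z$, so we assume $d\ge2$. The proof uses droplet growth twice. First we show that a closed set has no large holes. It follows that a closed set contains many large cubes, and these cubes then act as droplets for the complement of a balanced set.

\subsection{Spanning}

A \emph{$J$-box} is a product of finite integer intervals in the coordinates $i\in J$ and of single points in the other coordinates. Its \emph{size} is the length of its shortest side along $J$. It is \emph{regular} if its sides along $J$ differ in length by at most one. A \emph{cube} is a $d$-dimensional box with equal sides.

\begin{definition}
Let $R$ be a $J$-box. A set $W\subseteq R$ is \emph{$R$-balanced} if for every $x\in W$ there is $i\in J$ such that each of $x\pm e_i$ lies in $W$ or outside $R$. A set $A\subseteq\Z^d$ \emph{spans} $R$ if $R\setminus A$ has no nonempty $R$-balanced subset.
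\end{definition}

This is internal spanning for modified bootstrap percolation \cite{S,H}. If $|J|=1$, then $A$ spans $R$ exactly when it meets $R$.

Let $D\subseteq R$ be regular $J$-boxes, with $|J|\ge2$. We can pass from $D$ to $R$ through regular $J$-boxes by adding one \emph{layer} at a time, always extending a shortest side that is not yet complete. We fix one such sequence and call its layers the \emph{chain} from $D$ to $R$. A layer added in direction $j$ is a regular $(J\setminus\{j\})$-box. Its size is at least that of $D$, and at most $2d$ layers of the chain have any given size.

Let $W$ be $R$-balanced. Then $W\cap D$ is $D$-balanced. Suppose that $W$ misses the current box, and let $L$ be the next layer, added in direction $j$. No point of $L$ can use the axis $j$, so $W\cap L$ is $L$-balanced. Consequently,
\begin{equation}\label{eq:chain}
\text{if $A$ spans $D$ and every layer of the chain, then $A$ spans $R$.}
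\end{equation}

We call a family of events \emph{likely at scale $n$} if their probabilities are at least $1-e^{-n^\theta}$ for $n\ge n_0$. In this section $\theta>0$ and $n_0$ may depend on the law of the variables involved, but on nothing else. An intersection of polynomially many events that are likely at scales at least $\lfloor\sqrt n\rfloor$ is likely at scale $n$.

The first lemma is a form of Schonmann's theorem \cite{S}. We include the short proof, since we shall repeat its scheme.

\begin{lemma}\label{lem:schon}
Let $A$ contain each site independently with probability $q>0$. Let $R$ be a regular $J$-box of size $n$, with $J\ne\emptyset$. The event that $A$ spans $R$ is likely at scale $n$.
\end{lemma}

\begin{proof}
The case $|J|=1$ is clear, and we use induction on $|J|$. Let $s=\lfloor\sqrt n\rfloor$ and let $D\subseteq R$ be a $J$-box with all sides $s$. Let $C\subseteq D$ be a $J$-box with all sides $m$. If $m$ is a large constant, then with probability at least $1/2$ all layers of the chain from $C$ to $D$ are spanned. Independently, $C\subseteq A$ with probability at least $q^{m^d}$. So $D$ is spanned with probability bounded below.

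The box $R$ contains $s$ disjoint boxes such as $D$, so it is likely that one of them is spanned. It is also likely that all regular boxes in $R$ of dimension $|J|-1$ and size at least $s$ are spanned. Now apply \eqref{eq:chain}.
\end{proof}

\subsection{Holes in a closed set}

\begin{lemma}\label{lem:hole}
Let $E\subseteq E'$ be cubes, where $E$ has side $n$. There is an event $\mathcal H(E,E')$, likely at scale $n$ and determined by the environment in $E'\setminus E$, on which every closed set that meets $E'$ also meets $E$.
\end{lemma}

\begin{proof}
For a layer $L$ of the chain from $E$ to $E'$, added in direction $j$, let $A_L$ be the set of sites of $L$ at which $j$ is forced. Let $\mathcal H(E,E')$ be the event that $A_L$ spans $L$ for all these layers. It is likely by Lemma \ref{lem:schon}.

Suppose that a closed set $S$ misses the current box. Then $S$ misses $A_L$, and $S\cap L$ is $L$-balanced. On our event, $S$ therefore misses $L$. By induction, if $S$ misses $E$ then it misses $E'$.
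\end{proof}

A cube $C$ of even side has a Hamiltonian cycle, and we fix one with an orientation. We call $C$ \emph{wired} if, at every $x\in C$, the axis of the edge from $x$ to its successor is forced. This event has positive probability and depends only on $C$. A closed set that meets a wired cube contains it.

\subsection{Spanning by a closed set}

We now prove the analogue of Lemma \ref{lem:schon} with a closed set in place of $A$. Wiring a cube is a rare event, so the growth of a droplet must be certified without looking inside it. For this reason every layer will use only the environment on its outer side.

Let $R$ be a $J$-box whose coordinates outside $J$ are $a_i$, and let $\sigma=(\sigma_i)_{i\notin J}$ be signs. Define the $d$-dimensional box
\[
N_\ell(R,\sigma)=\big\{y\in\Z^d:\ \operatorname{dist}_\infty(y,R)\le2\ell,\ \ \sigma_i(y_i-a_i)\ge0\text{ for all }i\notin J\big\}.
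\]
A set is \emph{$\ell$-dense} in a box if it meets every cube of side $\ell$ contained in that box.

\begin{lemma}\label{lem:span}
Let $R$ be a regular $J$-box of size $n$, with $J\neq\emptyset$, and let $\ell$ be at least its longest side. There is an event $\mathcal G(R,\sigma,\ell)$, determined by the environment in $N_\ell(R,\sigma)$, on which every closed set that is $\ell$-dense in $N_\ell(R,\sigma)$ spans $R$. This event is likely at scale $n$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Let $s=\lfloor\sqrt n\rfloor$, and let $S$ be a closed set that is $\ell$-dense in $N_\ell(R,\sigma)$. The event $\mathcal G(R,\sigma,\ell)$ is the intersection of three events, none of which depends on the choice of $S$.

\emph{Step 1: density at scale $s$.} For every cube $E$ of side $s$ in $N_s(R,\sigma)$, choose a cube $E'$ of side $\ell$ with $E\subseteq E'\subseteq N_\ell(R,\sigma)$. The first event is the intersection of the $\mathcal H(E,E')$. It is likely, and on it $S$ is $s$-dense in $N_s(R,\sigma)$.

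\emph{Step 2: a droplet of size $s$.} Let $D\subseteq R$ be a $J$-box with all sides $s$. Let $\hat D\subseteq N_s(D,\sigma)$ be the cube of side $s$ that has $D$ as a face. Let $m$ be an even constant, and let $C\subseteq\hat D$ be a cube of side $m$ that contains a corner of $D$. We call $D$ \emph{successful} if the following hold.
\begin{enumerate}
\item[(i)] $C$ is wired.
\item[(ii)] $\mathcal H(C,\hat D)$ occurs.
\item[(iii)] $\mathcal G(L,\sigma_L,s)$ occurs for every layer $L$ of the chain from $C\cap D$ to $D$. Here $\sigma_L$ extends $\sigma$ by the sign of the direction in which $L$ is added.
\end{enumerate}
If $|J|=1$, we omit (iii).

By the choice of $\sigma_L$, the box $N_s(L,\sigma_L)$ is disjoint from $C$. So (i) is independent of the pair (ii), (iii). By Lemma \ref{lem:hole} and the induction hypothesis, we can fix $m$ so large that (ii) and (iii) hold together with probability at least $1/2$. Thus $D$ is successful with probability bounded below, uniformly in $n$.

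Success depends only on the environment in $N_s(D,\sigma)$. For large $n$ we can place at least $s/7$ boxes $D$ in $R$ so that these neighborhoods are disjoint. The second event is that one of these boxes is successful, and it is likely.

Suppose that the first event holds and $D$ is successful. Then $S$ meets $\hat D$. By (ii) it meets $C$, and by (i) it contains $C$. If $|J|=1$, then $S$ meets $R$ and we are done. Otherwise, each $N_s(L,\sigma_L)$ is contained in $N_s(R,\sigma)$, so $S$ spans every layer in (iii). By \eqref{eq:chain}, $S$ spans $D$.

\emph{Step 3: growth to $R$.} This step is needed only for $|J|\ge2$. The third event is that $\mathcal G(L,\sigma',\ell)$ occurs for all regular boxes $L\subseteq R$ of dimension $|J|-1$ and size at least $s$, and for both extensions $\sigma'$ of $\sigma$. It is likely by the induction hypothesis. Since $N_\ell(L,\sigma')\subseteq N_\ell(R,\sigma)$, on this event $S$ spans every layer of the chain from $D$ to $R$. By \eqref{eq:chain}, $S$ spans $R$.
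\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
Take $R=Q_n$ and $\ell=2n+1$. There are no signs to choose, and $N_\ell(R)=Q_{5n+2}$. By the Borel--Cantelli lemma, almost surely the following hold for all large $n$: the event $\mathcal G(Q_n,\ell)$, and the events $\mathcal H(E,Q_{5n+2})$ for all cubes $E\subseteq Q_{5n+2}$ of side $\ell$.

Let $S$ be closed and nonempty. For large $n$ it meets $Q_{5n+2}$. It is then $\ell$-dense there, and so it spans $Q_n$. If $T$ is balanced and disjoint from $S$, then $T\cap Q_n$ is a $Q_n$-balanced subset of $Q_n\setminus S$, and must be empty. As $n$ is arbitrarily large, $T=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove Proposition \ref{prop:order}, by showing that otherwise the two players would have disjoint winning regions. We then pass to the limit in \eqref{eq:dir}.

\subsection{Winning regions}

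A function $v:\Z^d\to[0,\infty]$ is a \emph{supersolution at level $c$} if
\[
F_y(q)\le c\qquad\text{whenever } v(y)<\infty,\ q\in\R^d\text{ and }q\le\nabla^2v(y).
\]
Here the entries of $\nabla^2v(y)$ may be $+\infty$. Symmetrically, $w:\Z^d\to[-\infty,0]$ is a \emph{subsolution at level $c$} if $F_y(q)\ge c$ whenever $w(y)>-\infty$ and $q\ge\nabla^2w(y)$. We write
\[
S(v)=\{v<\infty\},\qquad T(w)=\{w>-\infty\}.
\]

\begin{lemma}\label{lem:region}
\begin{enumerate}
\item If $x$ is $(c,r)$-low for all $r$, there is a supersolution $v$ at level $c$ with $v(x)=0$. The symmetric statement holds for high sites.
\item $S(v)$ is closed, and $T(w)$ is balanced.
\item If $v$ is a supersolution at level $c$ and $w$ is a subsolution at level $c'>c$, then $S(v)\cap T(w)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take witnesses $u_r$, and let $v$ be a subsequential pointwise limit in $[0,\infty]$. Suppose $v(y)<\infty$ and $q\le\nabla^2v(y)$. For every $\epsilon>0$ we have $q-\epsilon\one\le\nabla^2u_r(y)$ far along the subsequence. Hence $F_y(q)\le c+\epsilon$.

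(2) Let $y\in S(v)$. If all entries of $\nabla^2v(y)$ were infinite, then $F_y(t\one)\le c$ for all $t$, contrary to \eqref{eq:class}. So $S(v)$ is balanced, and by symmetry so is $T(w)$. If $\nabla_i^2v(y)=\infty$, fix a finite $q\le\nabla^2v(y)$. Then $F_y(te_i)\le F_y(q+te_i)+|q|_\infty\le c+|q|_\infty$ for all $t$. So $i$ is not forced at $y$.

(3) Let $h=v-w\ge0$ and $\gamma=(c'-c)/2$, and suppose that $h(y)<\infty$. If $\nabla^2h(y)\ge-\gamma\one$, there is $q\in\R^d$ with $\nabla^2w(y)\le q\le\nabla^2v(y)+\gamma\one$. This gives $c'\le F_y(q)\le c+\gamma$, which is false. So $\nabla_i^2h(y)<-\gamma$ for some $i$, and $y$ has a neighbor $y'$ with $h(y')<h(y)-\gamma/2$. Repeating this contradicts $h\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
The conclusion is unchanged on passing to $(F_x^*)$, so we may assume that one of (a)--(d) holds for $(F_x)$. Suppose that $F^-<c<c'<F^+$. The shift by $e_1$ is ergodic. So almost surely the first coordinate axis contains a site that is $(c,r)$-low for all $r$, and a site that is $(c',r)$-high for all $r$. By Lemma \ref{lem:region} we get a supersolution $v$ at level $c$ and a subsolution $w$ at level $c'$. The sets $S(v)$ and $T(w)$ are disjoint, and both meet that axis.

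\emph{Case (a).} Since $S(v)$ is closed and $T(w)$ is balanced, this contradicts Theorem \ref{thm:perc}.

\emph{Case (b).} Let $J$ be the set of axes that are forced with positive probability. For $i\notin J$ and any $p$, the function $t\mapsto F_0(p+te_i)$ is convex, nondecreasing and bounded above, hence constant. So $F_0$ depends only on $p_J$, and $J\neq\emptyset$ by \eqref{eq:class}. The environment $(F_x)_{x\in\Z^J}$ satisfies (a) in dimension $|J|$. Restricting witnesses to $\Z^J$, we see that in this environment the origin is $(c,r)$-low for all $r$ with positive probability. Likewise it is $(c',r)$-high for all $r$ with positive probability. This was excluded in case (a).

\emph{Case (c).} We may assume that (a) fails for both $(F_x)$ and $(F_x^*)$. Then there are $i,j\in\{1,2\}$ such that, almost surely, $F_0(te_i)$ and $F_0(-te_j)$ stay bounded as $t\to\infty$. If $i\ne j$, then $F_0(te_i)=t+F_0(-te_j)$, which is impossible. So $i=j$, and after relabeling the axes $i=j=2$. It follows that
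\[
F_0(te_1)=t+F_0(-te_2)\to\infty,\qquad F_0(-te_1)=-t+F_0(te_2)\to-\infty .
\]
Thus the first axis is forced at every site, for $(F_x)$ and for $(F_x^*)$. By Lemma \ref{lem:region}(2), applied to both, $S(v)$ and $T(w)$ each contain the whole first coordinate axis. This is a contradiction.

\emph{Case (d).} Let $\mathcal E$ be the event that for every $c_1>c$ there is a supersolution at level $c_1$ which is finite at the origin. It is measurable, because by compactness the existence of a supersolution with $v(0)\le n$ is a closed condition. It has positive probability by Lemma \ref{lem:region}(1). We claim that it is a tail event.

Change the environment at finitely many sites, all with $|\sum_iy_i|\le n$. Each operator changes by at most $2M$. Given $\eta>0$, choose $h:\Z\to[0,\infty)$ whose second difference equals $-2M$ on $[-n,n]$ and $\eta$ elsewhere. Adding $h(\sum_iy_i)$ to a supersolution at level $c_1$ gives a supersolution at level $c_1+\eta$ for the new environment. This proves the claim.

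So $P(\mathcal E)=1$. The same argument applies to subsolutions at levels below $c'$. The origin then lies in both winning regions at two suitable levels, contrary to Lemma \ref{lem:region}(3).
\end{proof}

\subsection{Passage to the limit}

We set $\bar F=F^-$, which belongs to $\MM^d$ by Lemma \ref{lem:basic}. By Propositions \ref{prop:decay} and \ref{prop:order}, the bound $e^{-r^\theta}$ holds for low sites when $c<\bar F(p)$ and for high sites when $c>\bar F(p)$.

We use the following standard comparison principle for viscosity solutions \cite[Theorem 3.2 and Section 5.C]{CIL}. Let $H$ be a continuous nondecreasing function of a symmetric matrix, let $f\in C(\bar B)$, and let $\epsilon>0$. Let $u$ be upper and $v$ lower semicontinuous on $\bar B$, with $H(D^2u)\ge f+\epsilon$ and $H(D^2v)\le f$ in $B$. If $u\le v$ on $\partial B$, then $u\le v$ in $B$. For $H(X)=\bar F(X_{11},\dots,X_{dd})$ the same holds with $\epsilon=0$, as one sees by adding a small multiple of $|x|^2-1$ to $u$. In particular, \eqref{eq:eff} has at most one solution.

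Enumerate the pairs $(p,c)\in\mathbb Q^d\times\mathbb Q$ with $c\ne\bar F(p)$. For $N\ge k$, let $\mathcal A_{N,k}$ be the set of environments with $\sup_x|F_x(0)|\le M$ such that, for each of the first $k$ pairs,
\begin{itemize}
\item no site of $B_N$ is $(p,c,\lfloor N/k\rfloor)$-low, if $c<\bar F(p)$;
\item no site of $B_N$ is $(p,c,\lfloor N/k\rfloor)$-high, if $c>\bar F(p)$.
\end{itemize}
A union bound gives, for each fixed $k$ and all large $N$,
\begin{equation}\label{eq:good}
P(\mathcal A_{N,k})\ge1-e^{-N^{\theta/2}} .
\end{equation}

\begin{lemma}\label{lem:limit}
For every $k$, let $N_k\ge k$, choose an environment in $\mathcal A_{N_k,k}$, and let $u_{N_k}$ be the corresponding solution of \eqref{eq:dir}. Then \eqref{eq:eff} has a solution $\bar u\in C(\bar B)$, and
\[
\max_{x\in B_{N_k}}\big|N_k^{-2}u_{N_k}(x)-\bar u(x/N_k)\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We write $N$ for $N_k$. For $y\in\bar B$, let $u^*(y)$ and $u_*(y)$ be the upper and lower limits of $N^{-2}u_N(x)$ as $k\to\infty$ and $x/N\to y$ with $x\in B_N$.

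We start at the boundary. For $z\in\partial B$ let
\[
\psi(y)=4-|y+z|^2=|y-z|^2+2(1-|y|^2).
\]
Then $\psi(z)=0$, and $\psi(y)\ge|y-z|^2-6/N$ for $|y|\le1+1/N$. Fix $\epsilon>0$, and take $A$ large and then $N$ large. The functions $N^2\big(g(z)\pm(\epsilon+A\psi(x/N))\big)$ have second differences $\mp2A\one$, so they are a supersolution and a subsolution of \eqref{eq:dir}. They enclose the boundary values at the neighbors of $B_N$. By Lemma \ref{lem:comp}, $u^*$ and $u_*$ are bounded, and $u^*=u_*=g$ on $\partial B$.

Next we show that $u_*$ is a supersolution of \eqref{eq:eff}. Let $\varphi$ be smooth, and let $u_*-\varphi$ have a strict local minimum at $y_0\in B$. Suppose that $\bar F\big((\partial_{ii}\varphi(y_0))_i\big)>f(y_0)$. Choose rational $p$ and $c$ with
\[
p_i<\partial_{ii}\varphi(y_0)\ \text{ for all }i,\qquad f(y_0)<c<\bar F(p).
\]
Put $\varphi_N=N^2\varphi(\cdot/N)$, and let $\delta>0$ be small. Along a subsequence there are sites $x_N$, with $x_N/N\to y_0$, at which $u_N-\varphi_N$ attains its minimum over $Q_{\lfloor\delta N\rfloor}(x_N)$. For large $k$ this cube lies in $B_N$, and on it $\nabla^2\varphi_N\ge p$ and $f(\cdot/N)\le c$. Hence
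\[
F_x\big(p+\nabla^2(u_N-\varphi_N)(x)\big)\le F_x\big(\nabla^2u_N(x)\big)\le c
\]
on the cube. So $x_N$ is $(p,c,\lfloor\delta N\rfloor)$-low. For large $k$ this contradicts the definition of $\mathcal A_{N,k}$.

The same argument with high sites shows that $u^*$ is a subsolution. By the comparison principle, $u^*\le u_*$. So the two limits coincide with a continuous solution $\bar u$, and the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:good}, sequences as in Lemma \ref{lem:limit} exist. So \eqref{eq:eff} has a solution $\bar u$, and it is unique. Fix $\epsilon>0$. There is a $k$ such that, for all $N\ge k$, the error in the theorem is at most $\epsilon$ on $\mathcal A_{N,k}$. Otherwise we could choose a sequence that violates Lemma \ref{lem:limit}. The estimate now follows from \eqref{eq:good}, after renaming $\theta$. Almost sure convergence follows from the Borel--Cantelli lemma.
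\end{proof}

\section{Concluding remarks}

We close with some comments on the scope of the method and on what it leaves open.

\begin{remark}\label{rem:open}
Assumption \ref{ass:main} was used only to prove $F^+\le F^-$. For an arbitrary i.i.d.\ environment, the proof of Lemma \ref{lem:limit} still shows that $u_*$ is almost surely a supersolution for $F^-$, and $u^*$ a subsolution for $F^+$. We do not know whether $F^+\le F^-$ always holds. A counterexample would need $d\ge3$, and each player would have to be able to avoid some fixed axis at almost every site.
\end{remark}

\begin{remark}
In the linear model every sink is a closed set. Theorem \ref{thm:perc} therefore gives another proof that there is at most one sink. It also shows that no rule for choosing axes can keep a walk away from the sink with probability one, even if the rule may use axes that the environment forbids.
\end{remark}

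\begin{remark}
We obtain no rate of convergence, because the radius $r_0$ in the proof of Proposition \ref{prop:decay} comes from a qualitative limit. Is there an algebraic rate, as in the uniformly elliptic case \cite{AS2}?
\end{remark}

\begin{remark}
The restriction to nearest neighbor steps enters in Lemma \ref{lem:angle}, where mixed products are discarded, and in the geometry of Section \ref{sec:perc}. An extension to steps of bounded range would produce effective operators that depend on the whole Hessian.
\end{remark}

\end{document}
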